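\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bm}{\mathbf{m}}

\title{Ultraproducts, Almost Periodic States,\\ and Factors of Type III$_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a full type III$_1$ factor $M$ with separable predual whose Ocneanu ultrapower is not isomorphic to any ultraproduct of type III$_\lambda$ factors ($0\le\lambda<1$, with $\lambda$ allowed to vary), nor to any ultraproduct of von Neumann algebras with almost periodic states. In fact $M$ has no existential embedding into such an ultraproduct, which answers a question of Ando and Goldbring in the negative. It follows that a single first-order condition can exclude almost periodic states and force Connes' invariant $\tau$ to be the usual topology of $\R$. The factor $M$ has QWEP. The same obstruction holds for all free products with $M$, and these are dense in the Effros-Mar\'echal topology. The proof uses three Kazhdan groups to follow the modular flows of the approximating algebras for unbounded times.
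\end{abstract}

\section{Introduction}
A factor of type III$_\lambda$ with $\lambda<1$ is built from a semifinite algebra and a single automorphism \cite{Connes73}, and an almost periodic state gives a similar discrete decomposition. Connes \cite{Connes74} showed that some full factors of type III$_1$ have no almost periodic state. Nevertheless, every von Neumann algebra can be approximated by algebras of the simpler kinds. By Haagerup's reduction method \cite{HJX}, every $\sigma$-finite von Neumann algebra embeds with expectation into an Ocneanu ultraproduct of finite ones. Ando, Haagerup and Winsl\o w \cite{AHW} used this method to prove that, for $0<\lambda<1$, an algebra with separable predual has Kirchberg's QWEP if and only if it embeds with expectation into the ultrapower $R_\lambda^\omega$ of the injective III$_\lambda$ factor. Since \cite{JNVWY} we know that QWEP can fail, but the reason already lies in type II$_1$.

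Thus embeddings into ultraproducts do not distinguish type III$_1$ from the other types. We ask whether the ultraproducts themselves do:
\begin{itemize}
\item[(A)] Is the ultrapower $P^\omega$ of every III$_1$ factor $P$ isomorphic, or at least elementarily equivalent, to an ultraproduct of III$_{\lambda_n}$ factors with $\lambda_n<1$?
\item[(B)] Is there at least such an ultraproduct $\cN$ which lies between $P$ and an ultrapower of $P$?
\end{itemize}
An embedding $P\subset\cN$ as in (B) is called existential (Definition \ref{def: existential}), and (B) was asked by Ando and Goldbring \cite[Question 4.27]{AG}; see \cite[Proposition 4.28]{AG} for a positive result. Connes' examples do not settle these questions. The modular group of an ultraproduct is computed at fixed times \cite{AH}, while the periods $2\pi/|\log\lambda_n|$ may tend to infinity.

We show that both answers are negative, even for a much larger class of approximants. Call a $\sigma$-finite von Neumann algebra \emph{recurrent} if its modular group, modulo inner automorphisms, comes back arbitrarily close to the identity at arbitrarily large times (Definition \ref{def: recurrent}). All algebras with a faithful almost periodic state are recurrent, and so are all factors with separable predual which are not of type III$_1$. Our main result is the following.

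\begin{theorem}\label{thm: main}
There is a {\rm QWEP} factor $M$ with separable predual, and a normal faithful state $\varphi_0$ on it, with the following property. Let $P=M$, or more generally let $P=(M,\varphi_0)*(Q,\chi)$, where $Q$ is any von Neumann algebra with separable predual and $\chi$ is a normal faithful state. Then $P$ is a full factor of type {\rm III}$_1$. Moreover, let $(N_n,\psi_n)_n$ be any sequence of recurrent von Neumann algebras with normal faithful states. Then:
\begin{itemize}
\item[{\rm(1)}] $P$ has no existential embedding into $(N_n,\psi_n)^\omega$.
\item[{\rm(2)}] $P^\omega$ is not isomorphic to $(N_n,\psi_n)^\omega$. In particular, no $N$ with $N^\omega\cong P^\omega$ has a faithful almost periodic state.
\item[{\rm(3)}] The Banach space ultrapower of $P_*$ is not linearly isometric to the ultraproduct of the preduals $(N_n)_*$.
\item[{\rm(4)}] For each normal faithful state $\varphi$ on $P$, there is a sentence in the language of {\rm W}$^*$-probability spaces whose value is $0$ on $(P,\varphi)$ and at least $1$ on every $(N,\psi)$ with $N$ recurrent.
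\end{itemize}
\end{theorem}

The factor $M$ is an explicit crossed product of $L^\infty(S^8)$. As it has QWEP, it embeds with expectation into $R_\lambda^\omega$ and into an ultraproduct of matrix algebras \cite{AHW}. The factors $P$ are dense in the Effros-Mar\'echal topology (Corollary \ref{cor: dense}).

Here is the idea of the proof. Every real sequence $\bt=(t_n)_n$, bounded or not, defines an automorphism $\alpha_\bt=(\sigma^{\psi_n}_{t_n})^\omega$ of the ultraproduct. The factor $M$ contains three irreducible Kazhdan groups, which centralize three different states. Property (T) forces each $\alpha_\bt$ to be inner on each of these groups. The quotients of the three implementing unitaries satisfy Cauchy's functional equation, so they determine a character of $\R$. This character serves as a clock, and it advances at unit speed with $\bt$. If the clock came back to its starting point, the absence of $2$-torsion would force it to have come back at about half that time. Hence there is no first return.

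Several ingredients have a history. The use of property (T) to produce intertwiners goes back to Connes \cite{Connes80}. The Kazhdan groups are those of Margulis \cite{Margulis80}; see also Sullivan \cite{Sullivan}. Spectral gap for dense subgroups of noncompact Lie groups was studied in \cite{BISG}. Lemma \ref{lem: Cauchy} is a version of the linearity test of \cite{BLR}, and its proof begins with the usual Fourier argument.

In \S2 we collect the facts on ultraproducts and property (T) that we need. In \S3 we construct $M$ and solve the functional equation in the ultrapower of $P$. In \S4 we study the automorphisms $\alpha_\bt$ and prove Theorem \ref{thm: main}.

\section{Preliminaries}
\subsection{Notation}
We fix a free ultrafilter $\omega$ on $\mathbb N$, and ``for almost all $n$'' refers to $\omega$. The letter $\cU$ denotes an ultrafilter on an arbitrary set. For a normal faithful state $\psi$ on $N$, we write $\sigma^\psi$ for the modular group, $N_\psi$ for the centralizer and $\xi_\psi$ for the GNS vector. We put
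\[\|x\|_\psi=\psi(x^*x)^{1/2},\qquad \|x\|_\psi^\sharp=\psi(x^*x+xx^*)^{1/2},\qquad \sigma^\psi_f=\int_\R f(t)\sigma_t^\psi\,dt\quad(f\in L^1(\R)).\]
The unitary group of $N$ is ${\rm U}(N)$, and $\T={\rm U}(\C)$.

\subsection{The Ocneanu Ultraproduct}
Let $(N_n,\psi_n)_n$ be von Neumann algebras with normal faithful states. Let $\mathcal I_\omega$ consist of the bounded sequences $(x_n)_n$ with $\lim_\omega\|x_n\|^\sharp_{\psi_n}=0$. Let $\mathcal M^\omega$ consist of the bounded sequences which multiply $\mathcal I_\omega$ into itself from both sides. The Ocneanu ultraproduct is
\[\cN=(N_n,\psi_n)^\omega=\mathcal M^\omega/\mathcal I_\omega,\]
with the normal faithful state $\psi=(\psi_n)^\omega$. We use the following results of \cite[Theorem 4.1, Lemmas 4.13 and 4.14, Corollary 3.29]{AH}.
\begin{itemize}
\item[(U1)] $\sigma_r^\psi((x_n)^\omega)=(\sigma_r^{\psi_n}(x_n))^\omega$ for $r\in\R$.
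\item[(U2)] If $f\in L^1(\R)$ and $(x_n)_n$ is bounded, then $(\sigma_f^{\psi_n}(x_n))_n\in\mathcal M^\omega$. If moreover $(x_n)_n\in\mathcal M^\omega$, then this sequence represents $\sigma_f^\psi((x_n)^\omega)$.
\item[(U3)] Every normal faithful state on $\cN$ has the form $(\psi_n')^\omega$, where the $\psi_n'$ are normal faithful states defining the same $\mathcal I_\omega$ and $\mathcal M^\omega$.
\end{itemize}

For a real sequence $\bt=(t_n)_n$, the automorphisms $\sigma_{t_n}^{\psi_n}$ preserve the states $\psi_n$. Hence they preserve $\mathcal I_\omega$ and $\mathcal M^\omega$, and
\[\alpha_\bt((x_n)^\omega):=(\sigma^{\psi_n}_{t_n}(x_n))^\omega\]
defines a $\psi$-preserving automorphism of $\cN$. Clearly $\alpha_{\bt+\br}=\alpha_\bt\alpha_\br=\alpha_\br\alpha_\bt$. We identify real numbers with constant sequences.

\begin{lemma}\label{lem: times}
{\rm(1)} If $r=\lim_\omega r_n$ is finite, then $\alpha_\br=\sigma_r^\psi$.\\
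{\rm(2)} If $(\psi_n')_n$ is as in {\rm(U3)}, then $([D\psi_n:D\psi_n']_{t_n})_n\in\mathcal M^\omega$ for every real sequence $\bt$.
\end{lemma}
\begin{proof}
(1) By (U1), (U2) and the continuity of translations in $L^1(\R)$, the two automorphisms agree on all elements $\sigma^\psi_f(x)$. These are $\sigma$-weakly dense.

(2) A bounded sequence satisfies $\lim_\omega\|x_n\|_{\psi_n}=0$ if and only if $(x_n^*x_n)_n\in\mathcal I_\omega$. So this condition is the same for $(\psi_n)_n$ and $(\psi_n')_n$. It follows that the states $\frac12(\psi_n\oplus\psi'_n)$ on $M_2(N_n)$ define the null space $M_2(\mathcal I_\omega)$ and the multiplier algebra $M_2(\mathcal M^\omega)$. Their modular automorphisms at the times $t_n$ preserve this algebra. Apply them to the matrix unit $e_{12}$.
\end{proof}

The next observation allows us to reach unbounded times in bounded steps.

\begin{lemma}\label{lem: induction}
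Let $(D,D_0)$ be either $(\R,[-1,1])$ or $(\{0,1,2,\dots\},\{1\})$. Let $Z_n\subset D$ contain $0$ for almost all $n$. Suppose that whenever $t_n\in Z_n$ and $r_n\in D_0$ for almost all $n$, we have $t_n+r_n\in Z_n$ for almost all $n$. Then $Z_n=D$ for almost all $n$.
\end{lemma}
\begin{proof}
If $0\in Z_n\ne D$, there are $t_n\in Z_n$ and $r_n\in D_0$ with $t_n+r_n\notin Z_n$.
\end{proof}

\subsection{Existential Embeddings and Recurrence}
The ultrapower $P^\cU$ of a $\sigma$-finite algebra is defined in the same way, and it does not depend on the state. It contains $P$, and the weak limit defines a normal faithful conditional expectation $E_\cU\colon P^\cU\to P$. We have $\varphi^\cU=\varphi\circ E_\cU$. A normal faithful conditional expectation $P\to B$ induces one from $P^\cU$ onto $B^\cU$, which we denote by the same letter.

\begin{definition}\label{def: existential}
An inclusion $P\subset\cN$ is \emph{existential} if for some $\cU$ there is an embedding $\cN\subset P^\cU$ extending the diagonal embedding of $P$, together with a normal faithful conditional expectation $\varepsilon\colon P^\cU\to\cN$ such that $E_\cU\circ\varepsilon=E_\cU$.
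\end{definition}

The last equality says that $\varepsilon$ preserves $\varphi^\cU$ for one, equivalently every, normal faithful state $\varphi$ on $P$. So this is the usual ultrapower description of existential embeddings of W$^*$-probability spaces \cite{GH}. By Takesaki's theorem, the modular group of $\varphi^\cU$ restricts to those of $\varphi^\cU|_\cN$ and $\varphi$.

\begin{definition}\label{def: recurrent}
A von Neumann algebra $N$ with a normal faithful state $\psi$ is \emph{recurrent} if, for every $T>0$, the identity lies in the closure of
\[\{\Ad w\circ\sigma_t^\psi;\ w\in{\rm U}(N),\ t\ge T\}\]
in the topology of pointwise norm convergence on $N_*$.
\end{definition}

By Connes' cocycle theorem, this does not depend on $\psi$. Taking inverses shows that one may replace $t\ge T$ by $t\le-T$, so the opposite of a recurrent algebra is recurrent.

If $\sigma^\psi_T$ is approximately inner for some $T>0$, then $N$ is recurrent. This covers semifinite algebras and factors of type III$_\lambda$ with $0<\lambda<1$. If $\psi$ is almost periodic, then $\{\Delta_\psi^{it}\}_{t\in\R}$ is relatively compact in the unitary group, and again $N$ is recurrent. Factors of type III$_0$ with separable predual have faithful almost periodic states \cite[\S1]{Connes74}.

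For a full factor $N$ with separable predual, $\tau(N)$ is the weakest topology on $\R$ for which the modular homomorphism into the Polish group ${\rm Out}(N)$ is continuous \cite{Connes74}. Such a factor fails to be recurrent exactly when $\tau(N)$ is the usual topology.

\subsection{Property (T)}
Let $\Gamma$ be a discrete group with property (T). There are a finite generating set $F\subset\Gamma$ and $C>0$ such that
\begin{equation}\label{eq: Kazhdan}
{\rm dist}(\xi,\mathcal H^\Gamma)\le C\sum_{g\in F}\|\rho(g)\xi-\xi\|
\end{equation}
for every unitary representation $(\rho,\mathcal H)$ and every $\xi\in\mathcal H$; see \cite{BHV}. We call $(F,C)$ a Kazhdan pair.

\begin{lemma}\label{lem: Kazhdan}
Let $\psi$ be a normal faithful state on $N$, and let $u,u'\colon\Gamma\to{\rm U}(N_\psi)$ be homomorphisms. For every $y\in N$ there is $z\in N$ with $u_g'z=zu_g$ $(g\in\Gamma)$ and
\[\|y-z\|_\psi\le C\sum_{g\in F}\|u'_gy-yu_g\|_\psi.\]
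If $u'=u$, one can take for $z$ the $\psi$-preserving expectation of $y$ onto $B=u(\Gamma)'\cap N$. Consequently $u(\Gamma)'\cap N^\cU=B^\cU$.
\end{lemma}
\begin{proof}
The formula $\rho(g)y\xi_\psi=u'_gyu_g^*\xi_\psi$ defines a unitary representation. The projection of $y\xi_\psi$ onto the invariant vectors lies in the closed convex hull of its orbit. By $\sigma$-weak compactness it has the form $z\xi_\psi$ with $z\in N$. Now use (\ref{eq: Kazhdan}).

If $u'=u$, then $B$ is globally $\sigma^\psi$-invariant, $z\in B$, and $(y-z)\xi_\psi\perp B\xi_\psi$. So $z$ is the expectation of $y$. For the last assertion, apply the inequality to the coordinates of an element of $u(\Gamma)'\cap N^\cU$ and to their adjoints.
\end{proof}

\section{A Triangle of Kazhdan Groups}
\subsection{The Factor $M$}
Let $q(z)=-z_0^2+z_1^2+\dots+z_9^2$ on $\R^{10}$, and let $G={\rm SO}_0(9,1)$ be the identity component of its isometry group. The group $G$ acts on the hyperbolic space $\{q=-1,\ z_0>0\}$. It also acts on the boundary $S^8$, where we identify $\zeta\in S^8$ with the isotropic line through $(1,\zeta)$. Consider the three linearly independent points
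\[o_0=(1,0,\dots,0),\qquad o_1=(3,2,2,0,\dots,0),\qquad o_2=(3,0,0,2,2,0,\dots,0)\]
of the hyperbolic space.

Let $I\subset\{0,1,2\}$ have one or two elements. The orthogonal complement $W_I$ of $\{o_i;\ i\in I\}$ is a rational subspace of dimension $9$ or $8$, on which $q$ is positive definite. The pointwise stabilizer of $\{o_i;\ i\in I\}$ in $G$ is the compact connected group $K_I={\rm SO}(W_I)$. Put
\[\Lambda_0:=G\cap{\rm SL}_{10}(\Z[\tfrac15]),\qquad\Gamma_I:=\Lambda_0\cap K_I.\]
We write $\Gamma_i$, $\Gamma_{ij}$ and so on. Note that $\Gamma_{ij}=\Gamma_i\cap\Gamma_j$.

\begin{lemma}[cf.\ \cite{Margulis80}]\label{lem: Margulis}
Each $\Gamma_I$ has property {\rm(T)} and is dense in $K_I$.
\end{lemma}
\begin{proof}
We use standard results on arithmetic groups \cite[Chapters I--III]{Margulis91}. Since $K_I$ is compact, the $S$-arithmetic group $\Gamma_I$ is a lattice in ${\rm SO}(W_I)(\mathbb Q_5)$. A quadratic form over $\mathbb Q_5$ in at least five variables is isotropic, so this almost simple group has rank at least $2$. Thus $\Gamma_I$ has property (T). By the Borel density theorem it is Zariski dense. Compact linear groups are real algebraic, so its closure is $K_I$.
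\end{proof}

Let $\mu_i$ be the $K_i$-invariant probability measure on $S^8$. These measures are equivalent, and the formula for the Poisson kernel gives
\begin{equation}\label{eq: XY}
\begin{split}
X&:=-\log\frac{d\mu_1}{d\mu_0}=8\log(3-2\zeta_1-2\zeta_2),\\
Y&:=-\log\frac{d\mu_2}{d\mu_0}=8\log(3-2\zeta_3-2\zeta_4).
\end{split}
\end{equation}
Put $A=L^\infty(S^8)$, and let $A_I$ be the subalgebra fixed by $\Gamma_I$, equivalently by $K_I$. Then
\begin{equation}\label{eq: fixed}
A_i=\C,\qquad A_{01}=W^*(X),\qquad A_{02}=W^*(Y),\qquad A_{12}=W^*(X-Y).
\end{equation}
Indeed, an element of $G$ moves the pair $(o_i,o_j)$ to $(o_0,(\cosh\ell,\sinh\ell,0,\dots,0))$ with $\ell>0$. The orbits of $K_{ij}$ then become the level sets of $\zeta_1$, which are the level sets of $d\mu_j/d\mu_i=(\cosh\ell-\zeta_1\sinh\ell)^{-8}$.

Let $\Sigma={\rm SL}_3(\Z)$, an ICC group with property (T). Let $\Lambda=\Lambda_0*\Sigma$ act on $S^8$, with $\Sigma$ acting trivially. We define
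\[M:=A\rtimes\Lambda.\]
Let $u_g$ $(g\in\Lambda)$ be the canonical unitaries and $E\colon M\to A$ the canonical expectation, and put $\varphi_i=\mu_i\circ E$. We identify subgroups of $\Lambda$ with their images in ${\rm U}(M)$. The only role of $\Sigma$ is to make membership in $A$ detectable by finitely many commutators.

From now on $P=(M,\varphi_0)*(Q,\chi)$ is as in Theorem \ref{thm: main}, where $Q=\C$ is allowed. We extend $\varphi_i$ to $P$ by the canonical expectation onto $M$. The centralizer $P_{\varphi_i}$ contains $A$, $\Sigma$ and $\Gamma_i$. Since $[D\varphi_0:D\varphi_1]_r=e^{irX}$, we have
\begin{equation}\label{eq: flow}
\sigma_r^{\varphi_0}(u_g)=u_g\quad(g\in\Gamma_0),\qquad
\sigma_r^{\varphi_0}(u_g)=e^{irX}u_ge^{-irX}\quad(g\in\Gamma_1).
\end{equation}

\begin{lemma}\label{lem: commutants}
Let $L_I$ be the centralizer of $K_I$ in $\Lambda_0$, and let $B_I=\Gamma_I'\cap P$.
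\begin{itemize}
\item[{\rm(1)}] $L_i=\{e\}$, and the groups $L_{01},L_{02},L_{12}$ intersect pairwise trivially.
\item[{\rm(2)}] $B_I\subset A\rtimes L_I$ and $E(B_I)\subset A_I$. In particular $B_i=\C$.
\item[{\rm(3)}] $\Sigma'\cap M=A$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) An element of $L_I$ preserves ${\rm span}\{o_i;\ i\in I\}$, which is the fixed space of $K_I$, and it acts as $\pm1$ on $W_I$. So $g\in L_i$ fixes $o_i$. Since $\det g=1$ and $\dim W_i=9$, we get $g=e$.

If $g\in L_{ij}\cap L_{ik}$ with $i,j,k$ distinct, then $g$ preserves the line through $o_i$, and hence fixes $o_i$. It acts by the same sign on $W_{ij}$ and on $W_{ik}$, because these spaces have nonzero intersection. They span $W_i$, so again $g=e$.

(2) In a free product, the relative commutant of a diffuse subalgebra with expectation of one free component lies in that component (\cite{Ueda}, \cite[Proposition 2.7]{HU}). Hence $B_I\subset M$.

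Let $b\in B_I$ and $i\in I$, and put $b_g=E(bu_g^*)$. The function $g\mapsto\|b_g\|_{L^2(\mu_i)}$ is square summable and invariant under conjugation by $\Gamma_I$. So if $b_g\ne0$, then $g$ commutes with a finite index subgroup of $\Gamma_I$. This forces $g$ to lie in the free factor $\Lambda_0$. A finite index subgroup of $\Gamma_I$ is still dense in the connected group $K_I$, whence $g\in L_I$. Finally, $E(b)$ is $\Gamma_I$-invariant.

(3) Every $g\in\Lambda\setminus\{e\}$ has infinitely many conjugates under $\Sigma$, so the same argument applies.
\end{proof}

By Lemma \ref{lem: Kazhdan}, applied with the states $\varphi_i$, we obtain
\begin{equation}\label{eq: ultracommutants}
\Gamma_i'\cap P^\cU=\C,\qquad\Gamma_{ij}'\cap P^\cU=B_{ij}^\cU\subset M^\cU.
\end{equation}
In particular, $P^\cU$ is a factor and $P$ is a full factor.

\begin{lemma}\label{lem: QWEP}
$M$ has {\rm QWEP}.
\end{lemma}
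\begin{proof}
QWEP passes to ranges of conditional expectations, normal or not \cite{Kirchberg,Ozawa}. Let $\Lambda$ act on $G$ by left translations through $\Lambda_0$, and on $\mathbb B(L^2G)$ by the corresponding inner automorphisms. The group $\Lambda$ is residually finite, so $L(\Lambda)$ has QWEP. Hence so does
\[M_1:=\mathbb B(L^2G)\rtimes\Lambda\cong\mathbb B(L^2G)\,\overline\otimes\,L(\Lambda).\]

Choose continuous positive definite functions $p_j$ on $G$ with $p_j(e)=1$ and with supports shrinking to $\{e\}$. The Schur multipliers with kernels $p_j(g^{-1}h)$ are normal, unital, completely positive, $L^\infty(G)$-bimodular and $\Lambda$-equivariant. Extend them to $M_1$, and let $\Phi$ be a pointwise $\sigma$-weak cluster point. Then $\Phi$ is the identity on $M_2:=L^\infty(G)\rtimes\Lambda$. Each Fourier coefficient $b$ of an element of $\Phi(M_1)$ satisfies $1_Db1_{D'}=0$ for disjoint compact sets $D,D'\subset G$. So $b\in L^\infty(G)$, and $\Phi$ is a conditional expectation onto $M_2$.

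Finally $S^8=G/H$, where the parabolic subgroup $H$ is amenable. It acts on $M_2$ by right translations, with fixed point algebra $M$. An invariant mean gives a conditional expectation of $M_2$ onto $M$.
\end{proof}

\subsection{Cauchy's Equation in the Ultrapower}
The pair $\frac1{\sqrt2}(\zeta_1+\zeta_2,\zeta_3+\zeta_4)$ has, under $\mu_0$, a density proportional to $(1-a^2-b^2)^{5/2}$ on the unit disc. Let $J_\infty$ be the interior of the range of $X$, and put $y_0=8\log3$. By (\ref{eq: XY}), the law of $X$ is absolutely continuous and concentrated on $J_\infty$, and the following holds.
\begin{itemize}
\item[($*$)] For each compact interval $J\subset J_\infty$ and each sufficiently short compact interval $J'$ centered at $y_0$, the joint density of $(X,Y)$ is bounded away from zero on $J\times J'$.
\end{itemize}

\begin{lemma}\label{lem: Cauchy}
For every $\epsilon>0$ there is $\delta>0$ with the following property. If $f,g,h\colon\R\to\T$ are Borel functions with $\|f(X)h(X-Y)-g(Y)\|_{L^2(\mu_0)}<\delta$, then
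\[\max_{a\in\R}\Big|\int f(X)e^{-iaX}\,d\mu_0\Big|>1-\epsilon.\]
\end{lemma}
\begin{proof}
The maximum exists by the Riemann-Lebesgue lemma. Suppose that $(f_n,g_n,h_n)$ are triples whose errors tend to $0$, while the maximum stays at most $1-\epsilon$. On every rectangle as in ($*$), with Lebesgue measure,
\begin{equation}\label{eq: approx}
f_n(x)h_n(x-y)-g_n(y)\to0\quad\text{in }L^2(J\times J').
\end{equation}
Fix one such rectangle $J_0\times J_0'$. By Plancherel's theorem,
\[\Big|\iint_{J_0\times J_0'}f_n(x)h_n(x-y)\overline{g_n(y)}\,dx\,dy\Big|
\le|J_0-J_0'|^{\frac12}|J_0'|^{\frac12}\sup_{a\in\R}\Big|\int_{J_0}f_n(x)e^{-iax}\,dx\Big|.\]
The left side tends to $|J_0||J_0'|$. Multiplying $f_n(x)$, $g_n(y)$ and $h_n(z)$ by $e^{-ia_nx}$, $e^{-ia_ny}$ and $e^{ia_nz}$ preserves our assumptions. So we may assume that $|\int_{J_0}f_n|$ is bounded away from $0$.

It follows from (\ref{eq: approx}) that
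\[g_n(y)\int_{J_0}\overline{f_n(x)}\,dx-\int_{J_0}h_n(x-y)\,dx\to0\quad\text{in }L^2(J_0').\]
The last integral is uniformly bounded and $2$-Lipschitz in $y$. After passing to a subsequence, $g_n$ therefore converges in $L^2(J_0')$ to a function $g$ of modulus one.

Now let $J\subset J_\infty$ be any compact interval, and take $J'\subset J_0'$ as in ($*$). Again by (\ref{eq: approx}),
\[f_n(x)-\frac1{|J'|}\int_{J'}\overline{h_n(x-y)}\,g(y)\,dy\to0\quad\text{in }L^2(J).\]
These integrals are uniformly bounded and equicontinuous in $x$, since translation of $g1_{J'}$ is continuous in $L^1$. By a diagonal argument we may assume that $f_n\to f$ in $L^2_{\rm loc}(J_\infty)$, where $|f|=1$.

On $J\times J'$ the function $\overline{f(x)}g(y)$ is the limit of $h_n(x-y)$. So $\partial_x+\partial_y$ annihilates it in the interior, in the sense of distributions. Pairing with a test function $\eta(y)$ such that $\int g\eta\ne0$, we find that $f'$ is a constant multiple of $f$ on the interior of $J$. Since $J$ is arbitrary and $|f|=1$, we have $f(x)=\lambda e^{iax}$ on $J_\infty$ for some $\lambda\in\T$ and $a\in\R$. Then $|\int f_n(X)e^{-iaX}d\mu_0|\to1$, a contradiction.
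\end{proof}

Let $\cC\subset{\rm U}(A^\cU)$ be the abelian group of all elements
\[v=\lambda\,(e^{ia_\iota X})^\cU,\qquad\lambda\in\T,\]
where $(a_\iota)_\iota$ is an arbitrary family of real numbers. It lies in the centralizer of $\varphi_0^\cU$. Put
\[c(a):=\Big|\int e^{iaX}d\mu_0\Big|\quad(a\in\R),\qquad c(\pm\infty):=0.\]
The function $c$ is continuous on $[-\infty,\infty]$, and $c(a)=1$ only for $a=0$. So two families which represent the same $v$ satisfy $\lim_\cU(a_\iota-a_\iota')=0$, and we can define
\[\theta(v):=\lim_{\iota\to\cU}a_\iota\in[-\infty,\infty].\]
The following properties are immediate:
\begin{equation}\label{eq: theta}
\begin{gathered}
|\varphi_0^\cU(v)|=c(\theta(v)),\qquad\theta(v)=0\Leftrightarrow v\in\T,\qquad\theta(v^2)=2\theta(v),\\
\theta(v^*)=-\theta(v),\qquad\theta(vw)=\theta(v)+\theta(w)\ \text{ if $\theta(w)$ is finite}.
\end{gathered}
\end{equation}

\begin{theorem}\label{thm: triangle}
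Let $v\in\Gamma_{01}'\cap P^\cU$ and $w\in\Gamma_{02}'\cap P^\cU$ be unitaries such that $v^*w$ commutes with $\Gamma_{12}$. Then $v\in M^\cU$, and either $E(v)=0$ or $v\in\cC$.
\end{theorem}
\begin{proof}
By (\ref{eq: ultracommutants}), the elements $v$, $w$ and $v^*w$ lie in $B_{01}^\cU$, $B_{02}^\cU$ and $B_{12}^\cU$, respectively.
\\ \\
\textbf{Claim.} If $v,w\in A^\cU$, then $v\in\cC$.\\
By Lemma \ref{lem: commutants} (2), the three unitaries now lie in $A_{01}^\cU$, $A_{02}^\cU$ and $A_{12}^\cU$. By (\ref{eq: fixed}), they have unitary lifts $f_\iota(X)$, $g_\iota(Y)$ and $h_\iota(X-Y)$. Lemma \ref{lem: Cauchy} gives $v'\in\cC$ with $|\varphi_0^\cU(vv'^*)|=1$. Hence $v\in\T v'$, which proves the claim.
\\ \\
In general, let $E_{ij}\colon M\to A\rtimes L_{ij}$ be the canonical expectations. By Lemma \ref{lem: commutants} (1), the composition of any two different ones is $E$. Applying $E_{01}$ and $E_{02}$ to $v^*w$ gives
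\[v^*E(w)=E(v^*w)=E(v)^*w.\]
This element belongs to $A^\cU$, so
\[(v-E(v))^*E(w)=0,\qquad E(v)^*(w-E(w))=0.\]
Since $E((v-E(v))(v-E(v))^*)=1-|E(v)|^2$, and likewise for $w$, we obtain
\[(1-|E(v)|^2)\,|E(w)|^2=0=|E(v)|^2\,(1-|E(w)|^2).\]
Thus $p:=|E(v)|^2=|E(w)|^2$ is a projection in $A_{01}^\cU\cap A_{02}^\cU$. The claim, applied to the pair $(2p-1,2p-1)$, shows that $2p-1\in\cC$. Its square is $1$, so it is a scalar by (\ref{eq: theta}).

If $p=0$, then $E(v)=0$. If $p=1$, then $v=E(v)$ and $w=E(w)$, and the claim applies.
\end{proof}

\section{The Modular Flow at Unbounded Times}
We first show that an irreducible Kazhdan group in the centralizer of an ultraproduct stays in its unitary conjugacy class at all times. It is essential that the implementing unitaries can be chosen coordinate by coordinate, since this is what makes Lemma \ref{lem: induction} applicable later.

\begin{theorem}\label{thm: continuation}
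Let $\cN=(N_n,\psi_n)^\omega$ and $\psi=(\psi_n)^\omega$. Let $\Gamma$ have property {\rm(T)}, and let $u\colon\Gamma\to{\rm U}(\cN_\psi)$ be a homomorphism with $u(\Gamma)'\cap\cN=\C$. Then there are contractions $v_n(t)\in N_n$ $(n\in\mathbb N,\ t\in\R)$ with the following property. For every real sequence $\bt$, the sequence $(v_n(t_n))_n$ belongs to $\mathcal M^\omega$ and represents a unitary $v(\bt)\in\cN_\psi$ such that
\[\alpha_\bt(u_g)=v(\bt)u_gv(\bt)^*\qquad(g\in\Gamma).\]
\end{theorem}
\begin{proof}
Let $(F,C)$ be a Kazhdan pair, let $0<\delta<(1+C)^{-1}$, and write $u_g=(u_{g,n})^\omega$ for $g\in F$. Fix a probability density $f\in L^1(\R)$, and put $\mathcal B_n=\{\sigma_f^{\psi_n}(x);\ x\in N_n,\ \|x\|\le1\}$. Define
\[d_n(t):=\inf_{y\in\mathcal B_n}\Big(1-\|y\|_{\psi_n}+\sum_{g\in F}\|\sigma_t^{\psi_n}(u_{g,n})y-yu_{g,n}\|_{\psi_n}\Big).\]
Choose $v_n(t)\in\mathcal B_n$ attaining the infimum up to $1/n$. By (U2), $v(\bt)=(v_n(t_n))^\omega$ is a well-defined contraction, and
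\begin{equation}\label{eq: d}
d(\bt):=\lim_{n\to\omega}d_n(t_n)=1-\|v(\bt)\|_\psi+\sum_{g\in F}\|\alpha_\bt(u_g)v(\bt)-v(\bt)u_g\|_\psi.
\end{equation}
Call $z\in\cN$ a $\bt$-intertwiner if $\alpha_\bt(u_g)z=zu_g$ for all $g\in\Gamma$.
\\ \\
\textbf{Claim 1.} A nonzero $\bt$-intertwiner is a multiple of a unitary in $\cN_\psi$. If one exists, then $d(\bt)=0$.\\
Both $u(\Gamma)$ and $\alpha_\bt(u(\Gamma))$ have trivial commutant in $\cN$. So $z^*z$ and $zz^*$ are scalars, we may assume that $z$ is unitary, and every $\bt$-intertwiner is a multiple of $z$. Both groups lie in $\cN_\psi$, so $\sigma_r^\psi(z)$ is again a $\bt$-intertwiner. Hence $\sigma_r^\psi(z)=\lambda^{ir}z$ for some $\lambda>0$. The KMS condition and $\psi(z^*z)=\psi(zz^*)$ force $\lambda=1$. Thus $z=\sigma_f^\psi(z)$, and by (U2) it is represented by a sequence in $\prod_n\mathcal B_n$. This gives $d(\bt)=0$.
\\ \\
\textbf{Claim 2.} If $d(\bt)\le\delta$, then $d(\bt+\br)=0$ for every bounded sequence $\br$.\\
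By (\ref{eq: d}) and Lemma \ref{lem: Kazhdan}, there is a $\bt$-intertwiner $z$ with
\[\|v(\bt)-z\|_\psi\le C\delta<1-\delta\le\|v(\bt)\|_\psi.\]
So $z\ne0$. By Lemma \ref{lem: times} (1), $\alpha_\br$ fixes each $u_g$. Hence $z$ is also a $(\bt+\br)$-intertwiner, and Claim 1 applies.
\\ \\
By Claim 1 we have $d(0)=0$. Claim 2 and Lemma \ref{lem: induction}, with $Z_n=\{t\in\R;\ d_n(t)<\delta\}$, show that $d(\bt)\le\delta$ for every $\bt$. Using Claim 2 again, we get $d(\bt)=0$. By (\ref{eq: d}), $v(\bt)$ is a $\bt$-intertwiner with $\|v(\bt)\|_\psi=1$, and Claim 1 finishes the proof.
\end{proof}

\begin{theorem}\label{thm: no return}
Suppose that $P\subset\cN=(N_n,\psi_n)^\omega$ is existential. Then for almost all $n$, the algebra $N_n$ is not recurrent.
\end{theorem}
\begin{proof}
Write $P\subset\cN\subset P^\cU$ as in Definition \ref{def: existential}. By (U3), we have $\varphi_i^\cU|_\cN=(\psi^i_n)^\omega$ for suitable states $\psi_n^i$ $(i=0,1,2)$. Recurrence does not depend on the state, so we may assume that $\psi_n=\psi_n^0$. Put $\psi=(\psi_n)^\omega$, and define $\alpha_\bt$ by means of the states $\psi_n$.

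By (\ref{eq: ultracommutants}), Theorem \ref{thm: continuation} applies to $\Gamma_i$ and the states $\psi_n^i$. Let $v_{i,n}(t)$ be the resulting contractions, and put
\[V_{i,n}(t):=[D\psi_n:D\psi_n^i]_t\,v_{i,n}(t),\qquad k_n(t):=V_{0,n}(t)^*V_{1,n}(t).\]
By Lemma \ref{lem: times} (2), $V_i(\bt)=(V_{i,n}(t_n))^\omega$ is a unitary of $\cN$ for every $\bt$, and
\begin{equation}\label{eq: V}
\alpha_\bt(u_g)=V_i(\bt)u_gV_i(\bt)^*\qquad(g\in\Gamma_i).
\end{equation}
This equation determines $V_i(\bt)$ up to a scalar. Note that $V_0(\bt)\in\cN_\psi$. The clock mentioned in the introduction is
\[k(\bt):=(k_n(t_n))^\omega=V_0(\bt)^*V_1(\bt).\]
We have $k(0)\in\T$.
\\ \\
\textbf{Claim 1.} For every $\bt$ we have $k(\bt)\in\cC$. If $r=\lim_\omega r_n$ is finite, then
\begin{equation}\label{eq: speed}
k(\bt+\br)\in\T\,k(\bt)e^{irX}.
\end{equation}
We have $\alpha_{\bt+\br}=\sigma_r^\psi\circ\alpha_\bt$. By (\ref{eq: flow}) and (\ref{eq: V}), this automorphism is implemented on $\Gamma_0$ by $V_0(\bt)$. On $\Gamma_1$ it is implemented by
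\[\sigma_r^\psi(V_1(\bt))e^{irX}=V_0(\bt)\,\sigma_r^\psi(k(\bt))\,e^{irX}.\]
The modular group fixes $\cC\cap\cN$ pointwise. So (\ref{eq: speed}) holds whenever $k(\bt)\in\cC$, and in that case $k(\bt+\br)\in\cC$ as well.

By (\ref{eq: V}), $V_i(\bt)^*V_j(\bt)$ commutes with $\Gamma_{ij}$. Theorem \ref{thm: triangle}, with $v=k(\bt)$ and $w=V_0(\bt)^*V_2(\bt)$, shows that $k(\bt)\in M^\cU$, and that either $k(\bt)\in\cC$ or $E(k(\bt))=0$. Let $(F,C)$ be a Kazhdan pair for $\Sigma$. By Lemmas \ref{lem: Kazhdan} and \ref{lem: commutants} (3), the quantity
\[\sum_{g\in F}\|u_gk(\bt)-k(\bt)u_g\|_\psi\]
is $0$ in the first case and at least $1/C$ in the second. Choose lifts $u_g=(u_{g,n})^\omega$ for $g\in\Lambda$, and put
\[Z_n=\Big\{t\in\R;\ \sum_{g\in F}\|u_{g,n}k_n(t)-k_n(t)u_{g,n}\|_{\psi_n}<\frac1{2C}\Big\}.\]
Then $k(\bt)\in\cC$ if and only if $t_n\in Z_n$ for almost all $n$. Lemma \ref{lem: induction} proves the claim.
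\\ \\
Fix $\gamma$ with $\sup_{|a|\ge1/2}c(a)<\gamma<1$. By (\ref{eq: theta}), every $v\in\cC\cap\cN$ satisfies
\begin{equation}\label{eq: test}
|\psi(v)|\ge\gamma\ \Rightarrow\ |\theta(v)|<\tfrac12,\qquad\qquad\theta(v)=0\ \Rightarrow\ |\psi(v)|=1.
\end{equation}
We do not know that $k$ is a homomorphism modulo scalars. The next claim is a sufficient substitute.
\\ \\
\textbf{Claim 2.} For every sequence $\bm$ of nonnegative integers there is a real sequence $\bs$ such that $\frac14m_n\le s_n\le\frac34m_n$ for almost all $n$, and $|\theta(k(\bm)k(\bs)^{-2})|<\frac12$.\\
Let $Z_n'$ be the set of integers $m\ge0$ for which there is $s\in[\frac14m,\frac34m]$ with
\[\big|\psi_n\big(k_n(m)(k_n(s)^*)^2\big)\big|>\gamma.\]
Since $k(0)\in\T$, we have $0\in Z_n'$ for almost all $n$. Suppose that $m_n\in Z_n'$ for almost all $n$, with witnesses $s_n$. By (\ref{eq: test}), the number $a=\theta(k(\bm)k(\bs)^{-2})$ satisfies $|a|<\frac12$. Put $r=\frac12(1+a)\in[\frac14,\frac34]$. By (\ref{eq: speed}),
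\[\theta\big(k(\bm+1)\,k(\bs+r)^{-2}\big)=a+1-2r=0.\]
So by (\ref{eq: test}), $s_n+r$ witnesses that $m_n+1\in Z_n'$ for almost all $n$. Lemma \ref{lem: induction} shows that, for almost all $n$, the set $Z_n'$ contains every nonnegative integer. The claim follows from (\ref{eq: test}).
\\ \\
\textbf{Claim 3.} If $\lim_\omega t_n=+\infty$, then $\theta(k(\bt))$ is infinite.\\
Put $Y_n=\{t\ge1;\ |\psi_n(k_n(t))|>\gamma\}$. By (\ref{eq: speed}) and (\ref{eq: test}), we have the following.
\begin{itemize}
\item[($**$)] If $\lim_\omega t_n=+\infty$ and $a=\theta(k(\bt))$ is finite, then $t_n-a\in Y_n$ for almost all $n$.
\end{itemize}
Suppose that the claim fails. Then $Y_n\ne\emptyset$ for almost all $n$. For these $n$ choose $T_n\in Y_n$ with $T_n<\inf Y_n+1$, and put $T_n=1$ otherwise. By (\ref{eq: test}), the sequence $\mathbf T=(T_n)_n$ satisfies $|\theta(k(\mathbf T))|<\frac12$. If $\lim_\omega T_n$ were finite, (\ref{eq: speed}) would give $\theta(k(\mathbf T))=\lim_\omega T_n\ge1$. Hence $\lim_\omega T_n=+\infty$.

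Let $m_n=\lfloor T_n\rfloor$. By (\ref{eq: speed}), $\theta(k(\bm))$ is finite. Take $\bs$ as in Claim 2, so that $\lim_\omega s_n=+\infty$. By (\ref{eq: theta}), $\theta(k(\bs)^2)$ is finite, and therefore so is $a=\theta(k(\bs))$. Now ($**$) gives $s_n-a\in Y_n$ for almost all $n$. On the other hand, for almost all $n$,
\[s_n-a\le\tfrac34T_n-a<T_n-1<\inf Y_n.\]
This contradiction proves the claim.
\\ \\
Finally, suppose that $N_n$ is recurrent for almost all $n$. Let $F_0$ and $F_1$ be finite generating sets of $\Gamma_0$ and $\Gamma_1$. Convergence of automorphisms in the topology of Definition \ref{def: recurrent} implies pointwise $*$-strong convergence. So for almost all $n$ there are $t_n\ge n$ and $w_n\in{\rm U}(N_n)$ such that $\beta_n=\Ad w_n\circ\sigma^{\psi_n}_{t_n}$ satisfies
\[\|\psi_n\circ\beta_n-\psi_n\|<\tfrac1n,\qquad\|\beta_n(u_{g,n})-u_{g,n}\|^\sharp_{\psi_n}<\tfrac1n\quad(g\in F_0\cup F_1).\]
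The first inequality says that $\|w_n\psi_n-\psi_nw_n\|<\frac1n$. Hence $(w_n)_n\in\mathcal M^\omega$, and it defines a unitary $w\in\cN$. By the second inequality, $\alpha_\bt$ agrees with $\Ad w^*$ on both $\Gamma_0$ and $\Gamma_1$. Thus $V_0(\bt)$ and $V_1(\bt)$ are both multiples of $w^*$, so $\theta(k(\bt))=0$. This contradicts Claim 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Lemma \ref{lem: QWEP}, $M$ has QWEP, and by (\ref{eq: ultracommutants}), $P$ is a full factor. Assertion (1) is Theorem \ref{thm: no return}. The inclusion $P\subset P^\omega$ is existential, so (2) follows. In particular $P$ itself is not recurrent, and hence it is of type III$_1$.

(3) The duals of the two Banach space ultraproducts are the Groh-Raynaud ultraproducts $\prod^\omega P$ and $\prod^\omega N_n$ \cite{Raynaud}. If the preduals are isometric, these von Neumann algebras are Jordan $*$-isomorphic \cite{Kadison}. By \cite[Proposition 3.15]{AH}, for any normal faithful states $\psi_n'$, the algebra $(N_n,\psi_n')^\omega$ is the corner of $\prod^\omega N_n$ cut by the support of $(\psi_n')_\omega$. Every normal state of $\prod^\omega N_n$ has this form, since a representing sequence of states can be made faithful by perturbations tending to $0$ in norm.

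The factor $P^\omega$ is a $\sigma$-finite corner of $\prod^\omega P$. It is therefore Jordan $*$-isomorphic to some $(N_n,\psi_n')^\omega$. Being a factor, it is then isomorphic to $(N_n,\psi_n')^\omega$ or to $(N_n^{\rm op},\psi_n')^\omega$. Both are impossible by (2).

(4) W$^*$-probability spaces are axiomatizable in a separable continuous language, in which the ultraproduct is the Ocneanu ultraproduct \cite{Dabrowski,GH}. Let $(\mathsf s_j)_j$ be a uniformly dense sequence of sentences, and let $a_j$ be the value of $\mathsf s_j$ on $(P,\varphi)$. If (4) fails, then for each $n$ the sentence $n\max_{j\le n}|\mathsf s_j-a_j|$ has value less than $1$ on some $(N_n,\psi_n)$ with $N_n$ recurrent. By \L o\'s' theorem, $(N_n,\psi_n)^\omega$ is elementarily equivalent to $(P,\varphi)$. It is countably saturated, so $(P,\varphi)$ embeds into it elementarily, and hence existentially. This contradicts (1).
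\end{proof}

Let $H$ be a separable infinite-dimensional Hilbert space, and give the set ${\rm vN}(H)$ of von Neumann algebras on $H$ the Effros-Mar\'echal topology. Combining Theorem \ref{thm: main} with \cite{AHW}, we obtain the following.

\begin{corollary}\label{cor: dense}
The full type {\rm III}$_1$ factors satisfying {\rm(1)--(4)} of Theorem \ref{thm: main} are dense in ${\rm vN}(H)$. If $P$ is such a factor, and $N$ is a full factor with separable predual such that $N^\omega\cong P^\omega$, then $\tau(N)$ is the usual topology of $\R$.
\end{corollary}
\begin{proof}
Let $Q\in{\rm vN}(H)$ and $P=(M,\varphi_0)*(Q,\chi)$. Then $Q$ is the range of a normal faithful conditional expectation on $P$, and hence of one on $P^\omega$. The proof of \cite[Theorem 3.4, (ii)$\Rightarrow$(i)]{AHW} shows that an algebra embedded in this way into the ultrapower of a type III factor with separable predual is a limit in ${\rm vN}(H)$ of isomorphic copies of that factor. This proves the density. The second assertion follows from (2), which shows that $N$ is not recurrent.
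\end{proof}

\begin{remark}
The proof depends on the triviality of $\Gamma_i'\cap\cN$. It gives no obstruction to arbitrary embeddings with expectation, and by Lemma \ref{lem: QWEP} and \cite{AHW} there is none for $M$. It also does not decide (A) or (B) for factors without irreducible Kazhdan groups in a centralizer, such as the free Araki-Woods factors.
\end{remark}

\end{document}
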